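# Annihilation of kinks in the cellular automaton Rule 18

Claude

*Autonomous unpublished manuscript*

**Abstract.** The elementary cellular automaton Rule 18 has two ordered phases, separated by defects called kinks. Grassberger and Lind conjectured in the early 1980s that, although the dynamics is deterministic, kinks behave like annihilating random walks, so that their density tends to zero from a random initial state. We prove that the density tends to zero for all initial laws close enough to an ordered phase, including product laws with a positive density of kinks. We also show that a pair of kinks survives until time $t$ with probability of order $t^{-1/2}$. The uniform product law is not covered. The proof uses that the automaton is additive except at collisions of two kinks, and that the rate of these collisions is summable in time.

## 1. Introduction and main results

### 1.1. Definition of the model

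Rule 18 is the map $T:\{0,1\}^{\mathbb Z}\to\{0,1\}^{\mathbb Z}$ given by
$$
Tx(i)=1\quad\text{if and only if}\quad \big(x(i-1),x(i),x(i+1)\big)\in\{(1,0,0),(0,0,1)\}.
$$
A *gap* of $x$ is a pair of consecutive ones, and its *length* is their distance. A gap of odd length is a *kink*. A configuration without kinks is supported on the even or on the odd sites, and on such configurations $T$ coincides with the additive rule $x(i-1)+x(i+1)$ mod 2. These are the two ordered phases.

The initial state is random and the evolution is deterministic. For a shift-invariant ergodic initial law $\mu$, the density of kinks at time $t$ is
$$
\rho_t:=\mu\big[\text{the origin is the left end of a kink of }T^tx\big].
$$
We say that *kinks die out* if $\rho_t\to0$. Every finite window then lies in a single phase with probability tending to one.

Let $\mu_{p,\eta}$ be the law under which the sites are independent, with density $p$ on one sublattice and $\eta$ on the other, the sublattice being chosen by a fair coin. The law $\mu_{1/2,0}$ is invariant under $T$ and has entropy $1/2$. All entropies are in bits.

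### 1.2. Basic facts

Each one of $Tx$ has exactly one neighboring one in $x$, which we call its *parent*. Iterating, we obtain *ancestors* and *ancestral lines*.

**Lemma 1 (Ancestry).** *The parent map preserves the weak order of the ones and the parity of their distances. In particular, the two ends of a kink of $T^nx$ have different ancestors in $x$.*

*Proof.* A parent is at distance one from its child, so parities of distances are preserved. Two lines could cross only if $Tx(i)=Tx(i+1)=1$ and the parent of $i$ were $i+1$. But $Tx(i+1)=1$ forces $x(i+1)=0$. ∎

Call $x$ *regular* if it has infinitely many gaps of length at least three in both directions. The *code* of $x$ is the sequence $z\in\{0,1,*\}^{\mathbb Z}$, defined up to translation, in which each gap of length $n$ is replaced by a word of length $\lceil n/2\rceil$:
$$
1\,0\cdots0\quad\text{if $n$ is even},\qquad *\,0\cdots0\quad\text{if $n$ is odd}.
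$$
We call the positions in a code *cells* and regard $*$ as a marked one. We write $|z|\in\{0,1\}^{\mathbb Z}$ for the sequence with the marks erased. Set
$$
Fy(i):=y(i)+y(i+1)\pmod 2 .
$$

**Lemma 2 (Additivity between collisions).** *Let $z$ be the code of a regular $x$ and let $y=|z|$. Call a cell $i$ loaded if $z(i)=*$ and $y(i+1)=1$. The code of $Tx$ is obtained as follows.*

1. *Replace $y$ by $Fy$.*
2. *If $(y(i),y(i+1))=(1,0)$, mark the new one at $i$ when $z(i)=*$. If $(y(i),y(i+1))=(0,1)$, mark it when the run of ones of $y$ that starts at $i+1$ contains an odd number of loaded cells.*
3. *In each run of ones of $y$, count the loaded cells from the right, and delete the second, the fourth, and so on.*

*The parent of a new one at $i$ is whichever of the cells $i,i+1$ has $y=1$. Deleted cells are zeros of $Fy$, and two marks are lost for each deleted cell.*

*Proof.* The ones of $Tx$ are the first and last zeros of the gaps of length $n\ge3$. Such a gap therefore becomes a gap of length $n-2$. Its word loses one zero and keeps its first symbol, in agreement with the rules.

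Between two successive such gaps there are $k\ge0$ gaps of length one or two, say $l$ of them of length one. In the code they form a run of $k+1$ ones with $l$ loaded cells. In $Tx$ they become a single gap of length $2k-l+2$. Its word has length $k+1-\lfloor l/2\rfloor$ and is marked if and only if $l$ is odd. This again agrees with the rules, and the remaining claims can be read off. ∎

We call a deletion a *collision*.

Let $\mu$ be ergodic and not concentrated on the zero configuration. Its gap lengths form a stationary ergodic sequence of finite mean. Concatenating their words and placing the origin at a typical cell gives a stationary ergodic sequence $Z=(Z(i))_{i\in\mathbb Z}$, the *stationary code* of $\mu$. There are $(1+\rho_0)/2$ cells per site, so
$$
\delta:=\mathbb P[Z(0)=*]=\frac{2\rho_0}{1+\rho_0}. \tag{1}
$$

### 1.3. Main results

Our first result says that the ordered phases are stable against a positive density of defects.

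**Theorem 3 (Extinction of kinks).** *There exists a $\kappa>0$ such that kinks die out in each of the following cases.*

(a) *$\mu=\mu_{p,\eta}$ with $0<p<1$ and $\eta\le\kappa\min\{p,1-p\}$.*

(b) *$\mu$ is ergodic, has kink density $\rho_0\le\kappa$, and has entropy $h(\mu)\ge\frac12-\kappa$.*

Part (b) needs no independence. It applies, for instance, to every ergodic law obtained from $\mu_{1/2,0}$ by changing the values on a stationary set of sites of small density, even when that set depends on the configuration.

Both parts follow from a single criterion. Let $\mathcal G:=\sigma(Z(i):i>0)$ and
$$
\beta(\mu):=\inf_{\gamma>0}\Big\{\mathbb P\Big[\min_{b=0,1}\mathbb P\big[\,|Z(0)|=b\,\big|\,\mathcal G\big]<\gamma\Big]+\frac{\delta}{\gamma}\Big\}. \tag{2}
$$
Thus $\beta(\mu)$ is small when marks are rare compared with the uncertainty of a typical cell.

**Theorem 4 (Criterion for extinction).** *There exists a $\beta_0>0$ such that kinks die out for every ergodic $\mu$ with $\beta(\mu)<\beta_0$.*

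The proof has three steps. First, collisions are so few that most cells carry their initial randomness to all later times. Every time-averaged limit of the code is therefore an $F$-invariant law under which most cells are unpredictable. Second, under such a law most backward time steps are fair coin tosses, and the set of fair steps does not depend on the outcomes of the tosses. Third, these tosses suffice to bring any two ancestral lines together, which by Lemma 1 leaves no room for kinks. The three steps are carried out in Sections 4, 3 and 2, respectively.

For an isolated pair of kinks we obtain the exponent of annihilating random walks.

**Theorem 5 (Decay rate for a pair).** *Let $x$ be i.i.d. with density $1/2$ on the even sites, with $x(1)=1$ and $x(i)=0$ at all other odd sites. There exist constants $0<C_1<C_2<\infty$ such that*
$$
C_1t^{-1/2}\le\mathbb P[T^tx\text{ contains a kink}]\le C_2t^{-1/2}\qquad(t\ge1).
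$$

This is proved in Section 2.3.

### 1.4. Discussion and motivation

Grassberger [Gra83, Gra84] observed in simulations that the kinks of Rule 18 diffuse and annihilate, with a density decaying like $t^{-1/2}$. Lind [Lin84] formulated the corresponding conjectures, and the model became a standard example of self-organization in a deterministic system; see [HC92].

The closest rigorous result is due to Eloranta and Nummelin [EN92], who proved that a *single* kink in a random ordered background performs a random walk. Eloranta [Elo94] studied ensembles of such defects. Jen [Jen90] showed that inserting a zero at each kink turns Rule 18 into an additive rule as long as no kinks collide, and Lemma 2 is a version of her construction. We know of no earlier proof that kinks die out for a nondegenerate product law with a positive density of kinks.

There are two difficulties. Different kinks are driven by the same randomness, so they are far from independent walkers. Moreover, each collision displaces one half of the additive pattern relative to the other, and nothing restores the randomness that is lost.

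Our approach has a parallel in the work of Sturm and Swart [SS15] on coalescing random walks with cooperative branching. Their process is additive except at events that need two adjacent particles. The density of such pairs is integrable in time, so a first moment bound along paths controls the accumulated effect of these events. A one-sided duality with coalescing paths then reduces the problem to a question about meeting of walks.

Rule 18 has the same structure. Additivity fails only when two kinks meet (Lemma 2), the rate of such meetings is summable (Lemma 11), and a kink needs two dual paths that have not met (Lemma 1). We apply a first moment bound along the lines that carry information through the additive rule.

The dual paths in [SS15] are independent until they meet, whereas ours are not, and we control them through Lemma 9. This is an entropy rigidity argument of the kind introduced by Rudolph [Rud90] and developed for additive automata by Host, Maass and Martínez [HMM03] and by Einsiedler [Ein04]. We include its short proof. Rigidity alone does not identify the limit laws, since $F$ has nonuniform invariant laws of entropy arbitrarily close to one. This is why we prove coalescence for all such laws at once (Proposition 10).

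### 1.5. Open problems

Our results do not give the full conjecture of Grassberger and Lind.

(P1) *Prove that kinks die out for the uniform product law.*

Its code is i.i.d. with $\delta=1/2$, so Theorem 4 does not apply directly. It would suffice to verify the criterion for the law of $T^sx$ at a single time $s$.

(P2) *Under the assumptions of Theorem 3(a) with $\eta>0$, prove that $\rho_t$ is of order $t^{-1/2}$.*

Our proof passes to a limit law and gives no rate.

(P3) *Under the same assumptions, show that the time averages of the law of $T^tx$ converge to $\mu_{1/2,0}$.*

## 2. Ancestral lines of the additive automaton

### 2.1. The backward chain

Every row $y\in\{0,1\}^{\mathbb Z}$ has two preimages under $F$, and they are complements of each other. A *backward sequence* from $y$ is a sequence of rows $Y_0=y,Y_{-1},Y_{-2},\dots$ with $FY_{-s-1}=Y_{-s}$. In the *fair backward chain*, each preimage is chosen by an independent fair coin.

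A one at cell $i$ of $Y_{-s}$ has as its parent the unique one among the cells $i,i+1$ of $Y_{-s-1}$. Ancestral lines thus make steps $0$ or $+1$, do not cross, and stay together once they have met. For two given lines, we call a time step *odd* if they make different steps, and *even* otherwise.

**Lemma 6 (Elementary properties).**

(a) *In the fair backward chain, any $\ell$ consecutive cells of $Y_{-\ell}$ are i.i.d. and uniform.*

(b) *The words $w(u),\dots,w(u+n)$ with $F^nw(u)=1$ correspond bijectively to the $2^n$ possible step sequences of the ancestral line of this one.*

(c) *The current row determines whether the next step of two lines is odd. If it is odd, one preimage decreases their distance by one and the other increases it by one.*

*Proof.* The value $F^\ell w(i)$ is a sum mod 2 of cells in $[i,i+\ell]$ that includes both endpoints. So the $2^\ell$ preimages of $y$ under $F^\ell$ correspond bijectively to their restrictions to any $\ell$ consecutive cells. This gives (a).

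Passing from a preimage to its complement reverses the step of every line. This gives (c). It also gives (b), by induction on $n$. ∎

### 2.2. Odd steps are frequent

Consider two lines in the fair backward chain. Let $D_s$ be their distance after $s$ steps and let $N(s)$ be the number of odd steps among the first $s$. By Lemma 6(c), both $D_s$ and $D_s^2-N(s)$ are martingales.

**Lemma 7 (Odd steps).** *There exists a $c\in(0,1]$ such that, for every initial row and any two of its ones at distance $d\ge1$,*
$$
\mathbb E\big[e^{-N(2d)}\big]\le e^{-2cd}. \tag{3}
$$

*Proof.* Let the two ones be at $0$ and $d$. If $N(2d)=0$, the two lines have the same step sequence. By Lemma 6(b), we then have $Y_{-2d}(j)=Y_{-2d}(j+d)$ for $0\le j<d$. By Lemma 6(a), this has probability $2^{-d}$. Hence, for all $d\ge1$,
$$
\mathbb E[e^{-N(2d)}]\le\tfrac12(1+e^{-1})<1. \tag{4}
$$

Now let $d\ge3$ and $n:=\lfloor d/2\rfloor$. Suppose that $N(2d)\le d/16$. After $2d-n$ steps the lines are then at cells $u<v$ with $15d/16\le v-u\le17d/16$. There are at most $(2d+1)^2$ possible pairs $(u,v)$.

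Fix such a pair. The intervals $[u,u+n]$ and $[v,v+n]$ are disjoint and lie within $2d$ consecutive cells. So $Y_{-2d}$ is i.i.d. and uniform on their union. Condition on $u$ and $v$ being ones of the row $Y_{-2d+n}$. By Lemma 6(b), the lines started from these two ones then have independent uniform step sequences of length $n$. Since $d/16\le n/4$, Hoeffding's inequality shows that these sequences differ in at most $d/16$ places with probability at most $e^{-n/8}$. Summing over $(u,v)$ gives
$$
\mathbb E[e^{-N(2d)}]\le e^{-d/16}+(2d+1)^2e^{-\lfloor d/2\rfloor/8}. \tag{5}
$$
We obtain (3) by using (5) for large $d$ and (4) for the finitely many remaining values. ∎

We will apply this lemma between the stopping times
$$
s_0:=0,\qquad s_{k+1}:=s_k+2D_{s_k}. \tag{6}
$$

### 2.3. Decay rate for a pair

*Proof of Theorem 5.* We first show that, for every initial row, every $D_0\ge1$ and every $t\ge1$,
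$$
\frac{3}{4\lceil2\sqrt t\,\rceil}\le\mathbb P[D_t>0]\le\Big(1+\frac3c\Big)\frac{D_0}{\sqrt t}. \tag{7}
$$

Let $L>D_0$, and let $\tau$ be the first of the times $s_k$ at which the distance is zero or at least $L$. Up to time $\tau$ the distance is at most $3L$. By (3) and Jensen's inequality, the expected number of odd steps between $s_k$ and $s_{k+1}$, given the past, is at least $c(s_{k+1}-s_k)$. Optional stopping therefore gives
$$
c\,\mathbb E[\tau]\le\mathbb E[N(\tau)]\le\mathbb E[D_\tau^2]\le3LD_0 .
$$
Hence $\mathbb P[D_t>0]\le D_0/L+3LD_0/(ct)$. Taking $L=\sqrt t$ gives the upper bound in (7), which is trivial when $D_0\ge\sqrt t$.

For the lower bound, take $L=\lceil2\sqrt t\,\rceil$. The distance reaches $[L,\infty)$ before zero with probability at least $1/L$. From there, by Kolmogorov's inequality, it hits zero within $t$ further steps with probability at most $t/L^2\le1/4$. This proves (7).

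Now let $Y_0$ be i.i.d. and uniform. Then every row of the fair backward chain is i.i.d. and uniform. The density of cells in row $-t$ that are ancestors of ones in row $0$ equals the density of consecutive ones in row $0$ whose lines have not met after $t$ steps. The distance between consecutive ones has finite mean, so by (7) this density is of order $t^{-1/2}$. Thus a given one in a uniform row has descendants after $t$ applications of $F$ with probability of order $t^{-1/2}$.

Apart from its marks, the code of the configuration in the theorem is a uniform row conditioned to have a one at the cell representing site $1$. The two gaps adjacent to this one are marked. By Lemma 1, $T^tx$ contains a kink if and only if site $1$ has descendants at time $t$.

Up to the first collision, the code evolves by $F$. At that collision, all descendants of site $1$ lie in the interior of a run of ones, so they have no children under either dynamics. Site $1$ therefore has descendants at time $t$ under $T$ if and only if its cell has them under $F$. ∎

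### 2.4. Steering two lines together

A *decision tree* of depth $m$ over a row $y$ is a family of backward sequences from $y$. It contains the trivial sequence, is closed under truncation, and every member with fewer than $m$ steps has one or two one-step extensions in the family. A step with only one extension is *forced*, and the other steps are *free*. Members with $m$ steps are called *branches*.

For the rest of the paper we fix
$$
\varepsilon:=c/20,
$$
where $c$ is the constant of Lemma 7.

**Lemma 8 (Steering).** *Consider two ones of $y$ at distance $D_0\le\varepsilon m$, and a decision tree of depth $m$ over $y$ in which every branch has at most $\varepsilon m$ forced steps. Then the two ancestral lines meet in at least one branch.*

*Proof.* Suppose that they meet in no branch. Prune the tree by keeping, at each free odd step, only the extension that decreases the distance.

Along a remaining branch the distance increases only at forced steps, and it stays positive. So the branch has at most $D_0+\varepsilon m\le2\varepsilon m$ free odd steps. It therefore belongs to the event
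$$
B:=\{D_m>0,\ N(m)\le3\varepsilon m\},
$$
and it has at least $(1-3\varepsilon)m$ free even steps. Both extensions were kept at each free even step, so at least $2^{(1-3\varepsilon)m}$ branches remain. For the fair backward chain this gives
$$
\mathbb P[B]\ge2^{-3\varepsilon m}. \tag{8}
$$

On the other hand, $M_k:=\exp(cs_k-N(s_k))$ is a supermartingale by (3) and (6), with $M_0=1$. On $B$, the distance stays between $1$ and $4\varepsilon m$ up to time $m$. Hence the last time $s_k\le m$ satisfies $s_k>(1-8\varepsilon)m$. For this $k$,
$$
M_k\ge\exp\big(\{c(1-8\varepsilon)-3\varepsilon\}m\big)\ge e^{9\varepsilon m}.
$$
The maximal inequality gives $\mathbb P[B]\le e^{-9\varepsilon m}$, which contradicts (8). ∎

## 3. Coalescence under invariant laws

### 3.1. Free and forced steps

Let
$$
\Omega:=\{Y=(Y_t)_{t\in\mathbb Z}:Y_{t+1}=FY_t\text{ for all }t\}.
$$
Let $S$ and $R$ be the space and time shifts on $\Omega$, and let $\mathcal I_S$ and $\mathcal I_R$ be their invariant $\sigma$-fields. In this section $\nu$ is a law on $\Omega$ that is invariant under both shifts. We do not assume that it is ergodic. Inclusions of $\sigma$-fields are understood up to null sets.

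We call cell $i$ *predictable* if
$$
\nu\big[Y_0(i)=1\,\big|\,Y_0(j),\ j>i\big]\in\{0,1\}.
$$
Set $\mathcal F_n:=\sigma(Y_{-n})\vee\mathcal I_S$. These $\sigma$-fields increase with $n$.

**Lemma 9 (Rigidity).**

(a) *There are $\mathcal I_S$-measurable variables $\varphi_n\in\{0,1\}$, $n\ge0$, with the following property. Given $\mathcal F_n$, the row $Y_{-n-1}$ is uniform on the two preimages of $Y_{-n}$ if $\varphi_n=1$, and is deterministic if $\varphi_n=0$.*

(b) *If the predictable cells a.s. have density at most $\alpha$, then the set $\{n:\varphi_n=0\}$ a.s. has density at most $\alpha$.*

*Proof.* For a $\sigma$-field $\mathcal A$ that is invariant under both shifts, set
$$
h(\mathcal A):=H\big(Y_0(0)\,\big|\,(Y_0(i))_{i>0},\mathcal A\big).
$$
Write $h$ for the value when $\mathcal A$ is trivial. Let $\mathcal H:=\sigma(Y_t(i):t\in\mathbb Z,\ i>0)$. We claim that
$$
h(\mathcal A)=H\big(Y_{-1}(0)\,\big|\,Y_0,\mathcal A\big)=H\big(Y_0(0)\,\big|\,\mathcal H,\mathcal A\big). \tag{9}
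$$

To prove the first equality, let $H_n$ be the conditional entropy, given $\mathcal A$, of $n$ consecutive cells in a row. Then $H_{n+1}-H_n\to h(\mathcal A)$. The restriction of $Y_{-1}$ to $[-m,m+1]$ carries the same information as $Y_{-1}(0)$ together with the restriction of $Y_0$ to $[-m,m]$. Hence
$$
H\big(Y_{-1}(0)\,\big|\,(Y_0(i))_{|i|\le m},\mathcal A\big)=H_{2m+2}-H_{2m+1},
$$
and we let $m\to\infty$.

For the second equality, note that $Y_0(0)+Y_{-n}(0)$ mod 2 is a function of $(Y_{-n}(i))_{i>0}$. By time invariance, it follows that
$$
H\big(Y_0(0)\,\big|\,(Y_{-n}(i))_{i>0},\mathcal A\big)=h(\mathcal A).
$$
The $\sigma$-fields generated by $(Y_{-n}(i))_{i>0}$ increase to $\mathcal H$. This proves (9).

An invariant event can be approximated by local events, and these can be translated without changing the error. Translating to the right shows that $\mathcal I_S\subset\mathcal H$. Translating into the future shows that $\mathcal I_R\subset\sigma(Y_0)$. With (9), we conclude that
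$$
h(\mathcal I_S)=h(\mathcal I_R)=h. \tag{10}
$$

We next use the following observation. Let $X$ be a $\{0,1\}$-valued variable, let $\mathcal K$ be a $\sigma$-field, and set $q:=\nu[X=1\,|\,\mathcal K]$. Let
$$
\pi:=qX+(1-q)(1-X)
$$
be the conditional probability of the value that occurs. If $\pi$ is $\mathcal K$-measurable, then so is $(2q-1)X$. In that case $q\in\{0,\frac12,1\}$, the events $\{q=\frac12\}$ and $\{\pi=\frac12\}$ coincide, and $H(X|\mathcal K)=\nu[q=\frac12]$.

First take $X=Y_{-1}(0)$ and $\mathcal K=\mathcal F_0$. This $\sigma$-field is invariant under $S$, and $Y_{-1}(1)=X+Y_0(0)$ mod 2. So $\pi$ is invariant under $S$. It is therefore $\mathcal I_S$-measurable, and the observation applies. Put $\varphi_0:=1_{\{\pi=1/2\}}$ and define $\varphi_n$ by shifting in time. This proves (a). By (9) and (10), $\nu[\varphi_0=1]=h$.

Now take $X=Y_0(0)$ and $\mathcal K=\mathcal H\vee\mathcal I_R$. This $\sigma$-field is invariant under $R$, and $Y_1(0)=X+Y_0(1)$ mod 2. So $\pi$ is $\mathcal I_R$-measurable, and the observation applies again. By (9) and (10), conditioning on $\mathcal K$ gives the same entropy as conditioning on the smaller $\sigma$-field generated by $(Y_0(i))_{i>0}$. The two conditional laws of $X$ thus agree. It follows that
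$$
\nu[\text{cell }0\text{ is predictable}]=1-h=\nu[\varphi_0=0]. \tag{11}
$$

Finally, let $A$ be an event of positive probability that is invariant under both shifts. Translating approximations of $A$ into the quadrant $\{i>0,\,t\ge0\}$ shows that $A$ is measurable with respect to $(Y_0(i))_{i>0}$. Also $A\in\mathcal I_S$. Hence, on $A$, predictability and the variables $\varphi_n$ are the same for $\nu[\,\cdot\,|A]$ as for $\nu$.

Applying (11) to $\nu[\,\cdot\,|A]$ and using the ergodic theorem, we find that $\nu[\varphi_0=0\,|\,A]\le\alpha$. The density of $\{n:\varphi_n=0\}$ exists by the ergodic theorem and is invariant under both shifts. Its mean on every such event $A$ is at most $\alpha$, which proves (b). ∎

### 3.2. Coalescence

Let $A_n$ be the set of cells in row $-n$ that are ancestors of ones in row $0$.

**Proposition 10 (Coalescence).** *If the predictable cells $\nu$-a.s. have density at most $\varepsilon/2$, then $\nu[0\in A_n]\to0$ as $n\to\infty$.*

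*Proof.* Let $d_n:=\nu[0\in A_n\,|\,\mathcal I_S]$, which is the spatial density of $A_n$. Since lines do not cross, $d_n-d_{n+m}$ is the density of pairs of consecutive elements of $A_n$ whose lines meet in the next $m$ steps. In particular, $d_n$ decreases to a limit $d_\infty$.

Fix integers $D\ge1$ and $m\ge D/\varepsilon$. Call $n$ *good* if at most $\varepsilon m$ of the variables $\varphi_n,\dots,\varphi_{n+m-1}$ are zero. This event belongs to $\mathcal I_S$. By Lemma 9(b), there are a.s. infinitely many good $n$.

By Lemma 9(a), the conditional law of the next $m$ rows given $\mathcal F_n$ is carried by a decision tree, and each branch has probability at least $2^{-m}$. The forced steps are those with $\varphi_{n+j}=0$, and they are the same in every branch.

Suppose that $n$ is good. By Lemma 8, any two elements of $A_n$ within distance $D$ meet in the next $m$ steps with conditional probability at least $2^{-m}$. Consecutive pairs at distance greater than $D$ have density at most $1/D$. Hence, for good $n$,
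$$
d_n-d_{n+m}\ge2^{-m}\,(d_n-1/D).
$$
Letting $n\to\infty$ through good values gives $d_\infty\le1/D$. Since $D$ is arbitrary, $d_\infty=0$ a.s. ∎

## 4. Extinction of kinks

### 4.1. The total number of collisions

Fix an ergodic law $\mu$ with stationary code $Z$. If $\rho_t=0$ for some $t$, then by Lemma 1 there are no kinks at later times. We may therefore assume that $\rho_t>0$ for all $t$. Then $T^tx$ is a.s. regular for every $t$: otherwise, by ergodicity, it would a.s. have no gap of length three or more, and $T^{t+1}x$ would be zero.

Apply Lemma 2 repeatedly, starting from $Z$. Give each cell its initial position as a *label*, and let it keep this label in steps 1 and 2 of the lemma. Let $\Lambda_t\subset\mathbb Z$ be the set of labels that have not been deleted by time $t$, and let $Z_t(i)$ be the symbol of $i\in\Lambda_t$. Read along $\Lambda_t$, the sequence $Z_t$ is the code of $T^tx$. All these objects are shift-equivariant functions of $Z$. Set
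$$
\Lambda:=\bigcap_t\Lambda_t,\qquad\lambda_t:=\mathbb P[0\in\Lambda_t],\qquad\lambda:=\mathbb P[0\in\Lambda],\qquad\delta_t:=\mathbb P[0\in\Lambda_t,\ Z_t(0)=*].
$$

**Lemma 11 (Collisions are summable).** *The sequence $\delta_t$ decreases to a limit $\delta_\infty$, and*
$$
\mathbb P[0\notin\Lambda]=\tfrac12(\delta-\delta_\infty)\le\tfrac12\delta. \tag{12}
$$
*Kinks die out if and only if $\delta_\infty=0$.*

*Proof.* Two marks are lost for each deleted cell, so the ergodic theorem gives
$$
\delta_t-\delta_{t+1}=2(\lambda_t-\lambda_{t+1}).
$$
Summing over $t$ gives (12). In particular, $\lambda\ge1/2$. As in (1), we have $\delta_t/\lambda_t=2\rho_t/(1+\rho_t)$, which proves the last claim. ∎

A label that is never deleted remembers its initial value, in the following sense.

**Lemma 12 (One-sided dependence).** *The set $\Lambda_t\cap(0,\infty)$ and the symbols $Z_t$ on it are $\mathcal G$-measurable. There is a $\mathcal G$-measurable variable $f_t$ such that*
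$$
|Z_t(0)|=|Z(0)|+f_t\pmod 2\qquad\text{on }\{0\in\Lambda_t\}. \tag{13}
$$

*Proof.* In Lemma 2, the new symbol of a cell, and whether the cell is deleted, depend only on that cell and the cells to its right. The first claim follows by induction. For (13), let $f_t$ be the sum over $s<t$ of the value of $|Z_s|$ at the first positive label in $\Lambda_s$. ∎

### 4.2. The limit law

Fix $\gamma>0$ and let $\beta_\gamma$ be the expression in braces in (2). Define $r(0):=1$ if
$$
\min_{b=0,1}\mathbb P\big[\,|Z(0)|=b\,\big|\,\mathcal G\big]\ge\gamma\qquad\text{and}\qquad\mathbb P[0\notin\Lambda\,|\,\mathcal G]\le\gamma/2,
$$
and $r(0):=0$ otherwise. Define $r(i)$ by translation. By (12) and Markov's inequality,
$$
\mathbb P[r(0)=0]\le\beta_\gamma. \tag{14}
$$
The variable $r(0)$ is $\mathcal G$-measurable. By (13), for all $t$ and both values of $b$,
$$
\mathbb P\big[0\in\Lambda_t,\ |Z_t(0)|=b\,\big|\,\mathcal G\big]\ge\gamma/2\qquad\text{on }\{r(0)=1\}. \tag{15}
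$$

On the event $\{0\in\Lambda_t\}$, enumerate $\Lambda_t$ as $\dots<i_{-1}<i_0=0<i_1<\dots$. Let $\nu_t$ be the conditional law, given this event, of the sequence
$$
\big(y(k),\bar r(k)\big):=\big(|Z_t(i_k)|,\,r(i_k)\big)\qquad(k\in\mathbb Z).
$$
Each $\nu_t$ is shift invariant. Let $\bar\nu$ be a weak limit point of the averages $t^{-1}\sum_{s<t}\nu_s$.

Let $G_n$ be the set of rows $y$ in which cell $0$ is a one that has descendants after $n$ applications of $F$. Membership in $G_n$ depends only on the cells in $[-n,n]$.

**Lemma 13 (Properties of the limit).** *Under $\bar\nu$, the following hold.*

(a) *The law of $y$ is invariant under $F$.*

(b) *$\bar\nu[y\in G_n]\ge\delta_\infty$ for all $n$.*

(c) *The predictable cells of $y$ a.s. have density at most $2\beta_\gamma$.*

*Proof.* By stationarity, for each fixed $n$,
$$
\mathbb P\big[\text{one of }i_{-n},\dots,i_n\text{ is deleted after time }t\,\big|\,0\in\Lambda_t\big]\le(2n+1)\frac{\lambda_t-\lambda}{\lambda_t}\longrightarrow0 \tag{16}
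$$
as $t\to\infty$. In a window without deletions, the values evolve by $F$.

(a) By (16), and since $\lambda_{t+1}/\lambda_t\to1$, every cylinder set $B$ satisfies
$$
\nu_{t+1}[y\in B]-\nu_t[Fy\in B]\to0 .
$$
Averaging over $t$ gives the claim.

(b) By Lemma 1, the left ends of different kinks at time $t+n$ have different ancestors at time $t$. By stationarity, the probability that label $0$ belongs to $\Lambda_t$ and is the ancestor of a one at time $t+n$ is therefore at least $\delta_{t+n}\ge\delta_\infty$. Outside the event in (16), such a label satisfies $y\in G_n$. Hence $\liminf_t\nu_t[y\in G_n]\ge\delta_\infty$.

(c) Let $B$ be an event depending on finitely many of the values $y(k)$ with $k>0$. By Lemma 12 and (15),
$$
\nu_t\big[y(0)=b,\ \bar r(0)=1,\ B\big]\ge\frac\gamma2\,\nu_t\big[\bar r(0)=1,\ B\big].
$$
This inequality passes to $\bar\nu$, and then extends to all $B\in\sigma(y(k):k>0)$. Take for $B$ the event that $\bar\nu[y(0)=b\,|\,y(k),\,k>0]=0$. The left-hand side then vanishes, and hence so does the right-hand side. Thus a.s. every predictable cell $k$ has $\bar r(k)=0$.

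It remains to bound the density of such cells. Let $L_n$ be the $n$th positive element of $\Lambda$. Since $\Lambda\subset\Lambda_t$, we have $i_n\le L_n$ for every $t$. Consequently,
$$
\frac1n\,\#\{1\le k\le n:\bar r(k)=0\}\le\frac1n\,\#\{1\le i\le L_n:r(i)=0\}.
$$
The right-hand side does not depend on $t$. By the ergodic theorem and (14), it converges a.s. to
$$
\mathbb P[r(0)=0]/\lambda\le2\beta_\gamma .
$$
Since $\lambda_t\ge1/2$, it follows that for each $a>2\beta_\gamma$,
$$
\sup_t\nu_t\big[\#\{1\le k\le n:\bar r(k)=0\}>an\big]\longrightarrow0\qquad(n\to\infty).
$$
The same then holds for $\bar\nu$. Under $\bar\nu$ the density of $\{k:\bar r(k)=0\}$ exists by stationarity, so it is a.s. at most $2\beta_\gamma$. ∎

### 4.3. Proof of the main results

*Proof of Theorem 4.* Set $\beta_0:=\varepsilon/4$, and choose $\gamma$ with $\beta_\gamma<\beta_0$. By Lemma 13(a), the law of $y$ under $\bar\nu$ extends to a law $\nu$ on $\Omega$ that is invariant under both shifts. By Lemma 13(c), it satisfies the assumption of Proposition 10. Using Lemma 13(b), we obtain
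$$
\delta_\infty\le\bar\nu[y\in G_n]=\nu[0\in A_n]\longrightarrow0\qquad(n\to\infty).
$$
So $\delta_\infty=0$, and kinks die out by Lemma 11. ∎

*Proof of Theorem 3.* (a) Let $q:=\min\{p,1-p\}$. We may assume that $0<\eta\le1/2$. Read the code from right to left. Each cell represents two sites, the first at odd and the second at even distance from the most recently read one.

Say that the reading is in the *dense* state if that one lies on the sublattice of density $p$, and in the *sparse* state otherwise. Given the state and everything read before, the next symbol has the following law.

| State | $*$ | $1$ | $0$ |
|---|---|---|---|
| dense | $\eta$ | $(1-\eta)p$ | $(1-\eta)(1-p)$ |
| sparse | $p$ | $(1-p)\eta$ | $(1-p)(1-\eta)$ |

The state changes exactly at the marks. The sparse state thus has stationary probability $\eta/(p+\eta)$, and $\delta=2p\eta/(p+\eta)\le2\eta$.

By Markov's inequality, outside an event of probability at most $2\eta/q$, the dense state has conditional probability at least $1/2$ given $\mathcal G$. In that case both values of $|Z(0)|$ have conditional probability at least $q/4$. Taking $\gamma=q/4$ in (2) gives
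$$
\beta(\mu_{p,\eta})\le10\eta/q .
$$
This is less than $\beta_0$ when $\kappa<\beta_0/10$.

(b) The configuration and its code are both suspensions over the sequence of gap lengths. By Abramov's formula,
$$
H\big(Z(0)\,\big|\,\mathcal G\big)=\frac{2h(\mu)}{1+\rho_0}.
$$
Let $\mathsf h$ denote the binary entropy function. The symbol $Z(0)$ is determined by $|Z(0)|$ together with the indicator of a mark, so
$$
H\big(|Z(0)|\,\big|\,\mathcal G\big)\ge\frac{2h(\mu)}{1+\rho_0}-\mathsf h(\delta).
$$
Taking $\gamma=1/4$ in (2), we get
$$
\beta(\mu)\le\frac{1-H\big(|Z(0)|\,\big|\,\mathcal G\big)}{1-\mathsf h(1/4)}+4\delta .
$$
By (1), the right-hand side tends to zero as $\kappa\to0$, uniformly over the laws in (b). Both parts now follow from Theorem 4. ∎

## References

[Ein04] M. Einsiedler. Invariant subsets and invariant measures for irreducible actions on zero-dimensional groups. *Bull. London Math. Soc.* 36 (2004), 321–331.

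[Elo94] K. Eloranta. The dynamics of defect ensembles in one-dimensional cellular automata. *J. Stat. Phys.* 76 (1994), 1377–1398.

[EN92] K. Eloranta and E. Nummelin. The kink of cellular automaton Rule 18 performs a random walk. *J. Stat. Phys.* 69 (1992), 1131–1136.

[Gra83] P. Grassberger. New mechanism for deterministic diffusion. *Phys. Rev. A* 28 (1983), 3666–3667.

[Gra84] P. Grassberger. Chaos and diffusion in deterministic cellular automata. *Physica D* 10 (1984), 52–58.

[HC92] J. E. Hanson and J. P. Crutchfield. The attractor-basin portrait of a cellular automaton. *J. Stat. Phys.* 66 (1992), 1415–1462.

[HMM03] B. Host, A. Maass and S. Martínez. Uniform Bernoulli measure in dynamics of permutative cellular automata with algebraic local rules. *Discrete Contin. Dyn. Syst.* 9 (2003), 1423–1446.

[Jen90] E. Jen. Aperiodicity in one-dimensional cellular automata. *Physica D* 45 (1990), 3–18.

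[Lin84] D. A. Lind. Applications of ergodic theory and sofic systems to cellular automata. *Physica D* 10 (1984), 36–44.

[Rud90] D. J. Rudolph. ×2 and ×3 invariant measures and entropy. *Ergodic Theory Dynam. Systems* 10 (1990), 395–406.

[SS15] A. Sturm and J. M. Swart. A particle system with cooperative branching and coalescence. *Ann. Appl. Probab.* 25 (2015), 1616–1649.
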